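\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Projections of Mukai varieties by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kapustka's theorem that nodal linear sections of the Mukai variety $M_g$ project from the node onto sections of $M_{g-1}$ containing a quadric, and of its converse. In genus ten, one quadratic relation among three skew forms in five variables replaces the classification of orbits and the computer calculations.
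\end{abstract}
\maketitle

\section{Introduction}

Mukai \cite{Muk1} realized general K3 surfaces and prime Fano threefolds of genus $7\le g\le 10$ as linear sections of homogeneous varieties $M_g$ of degree $2g-2$. In genus $6$ the role of $M_g$ is played by the intersections of $G(2,5)\subset\PP^9$ with a quadric. Projection from a node lowers the degree by two and the genus by one. This led Iliev and Ranestad to the following question (see \cite{IR} and \cite[Problem 1.1]{K}).

\begin{pro}
Up to which dimension $n$ does $M_g$ have nodal linear sections whose projection from the node is a linear section of $M_{g-1}$?
\end{pro}

The answer is recorded in the table. In each case the projection contains a quadric of dimension $n-1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$ & $M_g$ & $\dim M_g$ & $n$ & projection from the node\\
\hline
$7$ & $OG(5,10)\subset\PP^{15}$ & $10$ & $5$ & quadric section of $G(2,5)$\\
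$8$ & $G(2,6)\subset\PP^{14}$ & $8$ & $7$ & codimension $3$ section of $OG(5,10)$\\
$9$ & $LG(3,6)\subset\PP^{13}$ & $6$ & $5$ & codimension $3$ section of $G(2,6)$\\
$10$ & $G_2\subset\PP^{13}$ & $5$ & $4$ & codimension $2$ section of $LG(3,6)$\\
\hline
\end{tabular}
\end{center}

Iliev and Ranestad \cite{IR} settled $g=9$ by constructing a vector bundle of rank two. Kapustka \cite{K} treated all four cases by comparing the ideals of the two varieties. (We refer throughout to the arXiv version of his paper.) The hard case is $g=10$. There he classifies the orbits in the dual variety of $G_2$, guesses an isomorphism for each of the two orbits of nodal sections, and checks it with Macaulay2. The converse requires a further computer calculation.

Later Kuznetsov and Prokhorov described the Sarkisov links that begin with the blow-up of a point of $M_g$ \cite{KP1}. In \cite[Section 7 and Appendix C]{KP2} they used such links to relate one-nodal threefolds in $M_g$ to threefolds in $M_{g-1}$ containing a quadric surface. The extension of Mukai's classification to singular varieties in \cite{BKM} assumes factoriality, so it does not apply to the projections.

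Our proof makes two simplifications. First, we never compute the ideal of a projection. By a comparison of degrees, it is enough to lift to $M_g$ the points of the candidate section that lie outside a small subset. Second, for $g=10$ we derive the isomorphism from a dimension count. A nodal section of $G_2$ gives three skew forms on $\CC^5$. Their six products lie in a five-dimensional space and so satisfy a linear relation. The coefficients of this relation give the isomorphism by a single formula, \eqref{Phi}, valid for every nodal section. The symmetry of the relation gives the converse.

Several ingredients are borrowed. For $g=7,8$ the linear identifications are those of \cite{K}, where the second is credited to Manivel. For $g=9$ we replace the $SL(2)$-equivariant comparison of \cite{K} by the classical fact that two Hankel matrices define the same rational normal quartic. The comparison of degrees is a standard device, used for instance in \cite{BKM}. Our coordinates on $G_2$ are adapted to its projection onto the quintic del Pezzo fourfold, which is studied in \cite{KP1}. Finally, the ternary quadratic form attached to a net of skew forms of rank four is known from the theory of the quintic del Pezzo threefold, see \cite{IKTT}. We prove what we need about it in Lemma \ref{net}.

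\section{Statements}

We work over $\CC$. Intersections are scheme-theoretic, and \emph{proper} means of the expected dimension. A linear section is \emph{singular} if the intersection is not transverse. It is \emph{one-nodal} if it is proper and has exactly one singular point, which is an ordinary double point. Quadrics contained in a variety are assumed to be reduced.

\begin{thm}\label{t7}
The spaces $\PP^{10}\subset\PP^{15}$ giving singular sections of $OG(5,10)$ form an irreducible family, whose general member gives a one-nodal fivefold. Every such one-nodal fivefold projects from its node onto a proper quadric section of $G(2,5)$ containing a four-dimensional quadric. A general quadric section of $G(2,5)$ containing a four-dimensional quadric is such a projection.
\end{thm}

\begin{thm}\label{t8}
The dual variety of $G(2,6)$ is irreducible, and its general point gives a one-nodal hyperplane section. Every one-nodal hyperplane section projects from its node onto a proper codimension $3$ linear section of $OG(5,10)$ containing a six-dimensional quadric. A general linear section of this kind is such a projection.
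\end{thm}

\begin{thm}\label{t9}
The dual variety of $LG(3,6)$ is irreducible, and its general point gives a one-nodal hyperplane section. Every one-nodal hyperplane section projects from its node onto a proper codimension $3$ linear section of $G(2,6)$ containing a four-dimensional quadric. A general linear section of this kind is such a projection.
\end{thm}

\begin{thm}\label{t10}
The dual variety of $G_2$ is irreducible, and its general point gives a one-nodal hyperplane section. Every one-nodal hyperplane section projects from its node onto a proper codimension $2$ linear section of $LG(3,6)$ containing a three-dimensional quadric. A general linear section of this kind is such a projection.
\end{thm}

The last sentence of \cite[Theorem 2.3]{K} speaks of a quadric of dimension six. This is a misprint for three, as $LG(3,6)$ is itself a sixfold.

\section{Mukai varieties, their tangent hyperplanes and their quadrics}

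We use the standard models of the Mukai varieties, for which see \cite{Muk1,Muk2,FH,SK}. The varieties $G(2,5)$ and $M_7,\dots,M_{10}$ are homogeneous and cut out by quadrics, and $\deg G(2,5)=5$. We write $\TT_pM$ for the embedded tangent space. Contractions with forms $\lambda,\omega,\varphi$ of degrees $1,2,3$ are written as follows:
\begin{gather*}
\lambda(a\wedge b)=\lambda(a)b-\lambda(b)a,\qquad
\omega(a)=\omega(a,\cdot),\qquad
\omega(a\wedge b)=\omega(a,b),\\
\omega(a\wedge b\wedge c)=\omega(a,b)c+\omega(b,c)a+\omega(c,a)b,\qquad
\varphi(a\wedge b)=\varphi(a,b,\cdot).
\end{gather*}

\begin{lemm}\label{dual}
Let $M\subsetneq\PP^N$ be a smooth irreducible variety spanning $\PP^N$. The pairs $(p,H)$, where $H$ is a hyperplane containing $\TT_pM$, form an irreducible variety. Hence the dual variety is irreducible. A general tangent hyperplane is tangent to $M$ along a linear space. If some hyperplane section has a node, then the general singular hyperplane section is one-nodal.
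\end{lemm}

\begin{proof}
The pairs form a projective bundle over $M$. By the biduality theorem \cite[Chapter 1, Theorem 1.1]{GKZ}, the contact locus of a smooth point $H$ of the dual variety is the annihilator of the tangent space to the dual variety at $H$, so it is linear. Finally, the condition that $p$ be a node of $M\cap H$ is open, and a linear space with an isolated point is a point.
\end{proof}

\subsection{The Grassmannian $G(2,m)$}\label{sG}
Let $P=\langle e_1,e_2\rangle$ and $\dim V=m-2$. We write the elements of $\bw2(P\oplus V)$ as
\[
x\,e_1\wedge e_2+e_1\wedge v_1+e_2\wedge v_2+A,\qquad x\in\CC,\quad v_1,v_2\in V,\quad A\in\bw2V .
\]
The Pl\"ucker equations are
\begin{equation}\label{plucker}
xA=v_1\wedge v_2,\qquad v_1\wedge A=v_2\wedge A=0,\qquad A\wedge A=0 .
\end{equation}
The projection from $p=[e_1\wedge e_2]$ forgets $x$. The equations show at once how to lift a point.

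\begin{obs}\label{lift}
If $A=a\wedge b\ne0$ and $v_1,v_2\in\langle a,b\rangle$, then $(x,v_1,v_2,A)\in G(2,m)$ for some $x$.
\end{obs}

The chart $x=1$ has coordinates $(v_1,v_2)$, and the tangent space at $p$ is $\{A=0\}$. So a hyperplane tangent at $p$ is given by $\omega(A)=0$ with $\omega\in\bw2V^*$, and its equation in the chart is $\omega(v_1,v_2)=0$. The point $p$ is a node if and only if $\omega$ is nondegenerate. For $m=6$, the space $\{x=v_1=v_2=0\}$ meets the Grassmannian in the four-dimensional quadric $G(2,V)$.

\subsection{The orthogonal Grassmannian $OG(5,10)$}\label{sOG}
Let $\dim V=4$. Fix an isomorphism $\bw4V=\CC$, and identify $\bw3V$ with $V^*$ by $\xi(v)=v\wedge\xi$. We write the elements of $\bw{ev}(V\oplus\CC e)$ as $x+u\wedge e+B+\xi\wedge e+t$, where $x,u,B,\xi,t$ have degrees $0,1,2,3,4$ in the exterior algebra of $V$. The variety $OG(5,10)$ is the closure of the set of points $\exp(u\wedge e+B)$. Its ten equations are
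\begin{equation}\label{spinor}
xt=\tfrac12B\wedge B,\qquad \xi(u)=0,\qquad x\xi=B\wedge u,\qquad tu=\xi(B).
\end{equation}
The space $\{x=B=t=0\}$ meets it in the six-dimensional quadric $\xi(u)=0$. The subgroup $Spin(8)\subset Spin(10)$ preserves the summands with coordinates $(u,\xi)$ and $(x,B,t)$, which are its half-spin representations. On the second it acts as the full special orthogonal group of $xt-\frac12B\wedge B$, see \cite[\S20.3]{FH}.

The chart $x=1$ has coordinates $(u,B)$, and the tangent space at its origin $p$ is $\{\xi=t=0\}$. The group $SL(V\oplus\CC e)$ fixes $p$ and is transitive on the hyperplanes of $\bw4(V\oplus\CC e)$. Thus all the pairs in Lemma \ref{dual} are equivalent to $(p,\{t=0\})$, and all contact loci are linear. In the chart, the section $t=0$ is given by $B\wedge B=0$ and is singular along $B=0$. Its singular locus is therefore
\[
\Pi=\{B=\xi=t=0\}\cong\PP^4 .
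\]

\subsection{The Lagrangian Grassmannian $LG(3,6)$}\label{sLG}
Let $\Omega$ be a symplectic form on a six-dimensional space $W$. Then $LG(3,6)$ is the set of decomposable classes in the $14$-dimensional kernel of $\Omega\colon\bw3W\to W$. We use two systems of coordinates.

The first is adapted to a point. In coordinates $(z:B:B':x)$, with $B,B'$ symmetric $3\times3$ matrices, the charts $z=1$ and $x=1$ consist of the points
\[
(1:B:\adj B:\det B)\qquad\text{and}\qquad(\det B':\adj B':B':1)
\]
respectively. The substitutions $B\mapsto hBh^T+B_0$ of the first chart come from elements of $Sp(W)$ fixing $p=(0:0:0:1)$. A hyperplane tangent at $p$ has an equation $cz+\tr(SB)=0$ with $S$ symmetric. Its quadratic part at $p$ is $\tr(S\adj B')$. After diagonalizing $S$ this becomes
\[
s_1(b'_{22}b'_{33}-b_{23}'^{\,2})+s_2(b'_{11}b'_{33}-b_{13}'^{\,2})+s_3(b'_{11}b'_{22}-b_{12}'^{\,2}).
\]
So $p$ is a node if and only if $S$ is invertible. In that case a substitution takes the hyperplane to $b_{13}=b_{22}$.

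The second is adapted to a quadric. Let $W=\CC f\oplus V$ with $\dim V=5$, and write $\Omega=\alpha+\lambda\wedge f^*$ with $\alpha\in\bw2V^*$ and $\lambda\in V^*$. Such a form is symplectic if and only if $\alpha$ has rank four and $\lambda\notin\alpha(V)$. A trivector $f\wedge A+C$, with $A\in\bw2V$ and $C\in\bw3V$, lies in $\ker\Omega$ if and only if
\begin{equation}\label{spanLG}
\alpha(A)=0,\qquad \alpha(C)=\lambda(A).
\end{equation}
The Lagrangian subspaces contained in $V$ form a three-dimensional quadric $LG(2,V/\ker\alpha)$. It is the intersection of $LG(3,6)$ with the subspace $\{A=0\}\cong\PP^4$ of $\PP(\ker\Omega)$. The hyperplanes containing it are given by $\beta(A)=0$ with $\beta\in\bw2V^*$.

\subsection{The adjoint $G_2$ variety}\label{sG2}
A three-form $\varphi$ on $\CC^7$ is \emph{generic} if it lies in the open $GL(7)$-orbit. This is the orbit of
\[
a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3+c\wedge\textstyle\sum a_i\wedge b_i,
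\]
where the $a_i$, $b_i$ and $c$ form a basis of linear forms \cite{SK}. For such a form, $G_2$ is the set of decomposable classes in the $14$-dimensional kernel of $\varphi\colon\bw2\CC^7\to(\CC^7)^*$. It is a fivefold, homogeneous under the stabilizer of $\varphi$.

Fix $p\in G_2$ and use the notation of \S\ref{sG}, with $\dim V=5$. Since $\varphi(e_1\wedge e_2)=0$, we have
\[
\varphi=e_1^*\wedge\omega_1+e_2^*\wedge\omega_2+\psi,\qquad \omega_1,\omega_2\in\bw2V^*,\quad\psi\in\bw3V^* .
\]
The kernel of $\varphi$ is given by
\begin{equation}\label{spanG2}
\omega_1(A)=\omega_2(A)=0,\qquad \omega_1(v_1)+\omega_2(v_2)+\psi(A)=0 .
\end{equation}
By homogeneity we may choose the splitting and coordinates $z_1,z_2,y_1,y_2,y_3$ on $V$ so that
\[
\omega_1=z_1\wedge y_1+z_2\wedge y_2,\qquad
\omega_2=z_1\wedge y_2+z_2\wedge y_3,\qquad
\psi=y_1\wedge y_2\wedge y_3 .
\]
Indeed, this is the normal form above with $(a_i)=(e_1^*,z_1,y_1)$, $(b_i)=(-z_2,e_2^*,y_3)$ and $c=-y_2$. We read off two properties, which do not depend on the basis of $P$ or on its complement $V$:
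\begin{itemize}
\item[(a)] every nontrivial linear combination of $\omega_1$ and $\omega_2$ has rank four;
\item[(b)] $\psi\notin V^*\wedge\omega_1+V^*\wedge\omega_2$, as one sees by restricting to $z_1=z_2=0$.
\end{itemize}

In the chart $x=1$, the tangent space of $G_2$ at $p$ lies in $T=\{\omega_1(v_1)+\omega_2(v_2)=0\}$. This space consists of the pairs
\[
v_1=(0,t,r_1,r_2,r_3),\qquad v_2=-(t,0,r_0,r_1,r_2).
\]
It has dimension five, so it is the tangent space. Hence $\TT_pG_2$ is cut out in $\PP(\ker\varphi)$ by $A=0$. A hyperplane tangent at $p$ is therefore given by $\omega_3(A)=0$ for some $\omega_3\in\bw2V^*$, and the quadratic part of its local equation is $\omega_3(v_1,v_2)|_T$. For $\omega_3=z_1\wedge z_2+y_1\wedge y_3$ this is $t^2+r_0r_3-r_1r_2$, and $p$ is a node.

\subsection{Quadrics}
The next lemma is well known. In \cite{K} the cases of $OG(5,10)$ and $LG(3,6)$ are attributed to Ranestad. We need it only to fix the quadric in the converse statements.

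\begin{lemm}\label{quadrics}
Let $M$ be $G(2,5)$, $OG(5,10)$, $G(2,6)$ or $LG(3,6)$, and let $d=4,6,4,3$ respectively. The $d$-dimensional quadrics in $M$ form a single orbit.
\end{lemm}

\begin{proof}
Let $Q\subset M$ be such a quadric. Linear spaces in $M$ have dimension at most $3,4,4,1$ respectively, and $M$ is cut out by quadrics, so $Q=M\cap\langle Q\rangle$. Choose $a,b\in Q$ not joined by a line in $M$. Then $\langle Q\rangle$ is spanned by $a$, $b$ and $\TT_aQ\cap\TT_bQ\cong\PP^{d-1}$.

The orbit of a pair of points of $M$ is determined by the dimension of the intersection of the corresponding subspaces $U_a,U_b$. So the pairs not joined by a line form one orbit, except that on $LG(3,6)$ there is a second orbit, of transversal subspaces. Such a pair has disjoint tangent spaces and cannot occur here.

It remains to check that $\dim(\TT_aM\cap\TT_bM)=d-1$, for then $(a,b)$ determines $Q$. On $G(2,m)$ this intersection is $\PP(U_a\otimes U_b)$. On $OG(5,10)$, for the coordinate points of $x$ and $t$, it is $\PP(\bw2V)$. On $LG(3,6)$, with $l=U_a\cap U_b$, it is the plane cut out by $\Omega$ in $\PP(l\otimes U_a/l\otimes U_b/l)$.
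\end{proof}

\section{The proofs}

We have found a hyperplane section with a node on each of $M_8$, $M_9$ and $M_{10}$. The first sentences of Theorems \ref{t8}, \ref{t9} and \ref{t10} thus follow from Lemma \ref{dual}.

From now on $L\subset M_g$ is a one-nodal linear section of the dimension $n$ given in the table, $p$ is its node, and $Y$ is the closure of its image under the projection from $p$. In each case we identify the target of the projection with the ambient space of a scheme $Z$. For $g=7$ this scheme is cut out in $G(2,5)$ by one quadratic form. For $g\ge8$ it is cut out in $M_{g-1}$ by $\dim M_{g-1}-n$ linear forms. We then apply the following lemma.

\begin{lemm}\label{compare}
If $\dim(Z\setminus Y)<n$, then $Z$ is a proper intersection and $Z=Y$ as schemes.
\end{lemm}

\begin{proof}
The complete intersection $L$ is connected and normal, hence integral. It is not a cone with vertex $p$, since its degree exceeds its multiplicity at $p$. As $L$ is cut out by quadrics, a line through $p$ that does not lie in $L$ meets it in at most one other point. So the projection is birational onto $Y$, and $\deg Y=\deg L-\operatorname{mult}_pL=2g-4$.

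Every component of $Z$ has dimension at least $n$, so by hypothesis it is contained in $Y$. Thus $Z_{\rm red}=Y$ and $Z$ is a proper intersection. In particular $Z$ is Cohen--Macaulay of degree $2g-4=\deg Y$. It is therefore generically reduced, and hence reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t7}]
A space $\Lambda\cong\PP^{10}$ gives a singular section if and only if $p\in\Lambda\subset H$ for some pair $(p,H)$ as in Lemma \ref{dual}. The triples $(p,H,\Lambda)$ form a Grassmann bundle over the variety of pairs, which proves irreducibility.

By \S\ref{sOG} we may take $p$ to be the origin of the chart $x=1$, and $H=\{t=0\}$. The section is singular along $\Lambda\cap\Pi$. We have $\Lambda\cap\Pi=\{p\}$ when $\Lambda$ is general, and also whenever the section is one-nodal. This equality means that
\[
\Lambda=\{t=0,\ u=\ell(B,\xi)\}
\]
for a linear map $\ell\colon\bw2V\oplus V^*\to V$. For general $\ell$ the section is a smooth fivefold away from $p$, by Bertini's theorem. Near $p$ the equation $u=\ell(B,B\wedge u)$ can be solved for $u$. This leaves the single equation $B\wedge B=0$ in the six coordinates $B$, so $p$ is a node.

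Now let $L$ be any one-nodal section, written in this form. The target of the projection is the $\PP^9$ with coordinates $(B,\xi)$. In it the equations $B\wedge B=0$ and $\xi(B)=0$ say that $\xi+B\wedge e$ is decomposable, and they define $G(3,5)\cong G(2,5)$. Let $Z$ be the section of this Grassmannian by
\[
\xi(\ell(B,\xi))=0 .
\]
Then $Q=Z\cap\{\xi=0\}$ is the four-dimensional quadric $B\wedge B=0$. Take a point of $Z$ with $\xi\ne0$ and put $u=\ell(B,\xi)$. We have $u\in\ker\xi$ and $B\in\bw2\ker\xi$, so $B\wedge u\in\bw3\ker\xi=\CC\xi$. Write $B\wedge u=x\xi$. By \eqref{spinor} the point $(x,u,B,\xi,0)$ lies on $L$. Thus $Z\setminus Y\subset Q$, and $Y=Z$ by Lemma \ref{compare}.

For the converse, by Lemma \ref{quadrics} it is enough to consider quadratic forms vanishing on $Q$. After subtracting a multiple of the Pl\"ucker quadric $B\wedge B$, such a form vanishes on $\{\xi=0\}$. It then equals $\xi(\ell(B,\xi))$ for some $\ell$. So a general quadric section containing $Q$ comes from a general $\ell$.
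\end{proof}

\begin{proof}[Proof of Theorem \ref{t8}]
By \S\ref{sG}, the section $L$ is given by $\omega(A)=0$ for a symplectic form $\omega$ on $V=\CC^4$. In the coordinates of \S\ref{sOG}, the substitution
\[
u=v_1,\qquad \xi=\omega(v_2),\qquad B=A
\]
identifies the target of the projection with $\Lambda=\{x=t=\omega(B)=0\}$. Put $Z=OG(5,10)\cap\Lambda$. Then $Q=Z\cap\{B=0\}$ is a six-dimensional quadric.

At any other point of $Z$, equations \eqref{spinor} show that $A$ represents a plane $U\subset V$ with $v_1\in U$ and $\omega(v_2,U)=0$. This plane is Lagrangian because $\omega(A)=0$, so $v_2\in U$ as well. By Observation \ref{lift} the point lifts to $L$. Lemma \ref{compare} gives $Y=Z$.

For the converse we may fix $Q$, by Lemma \ref{quadrics}. A space of codimension three containing $Q$ corresponds to a five-dimensional subspace of the summand with coordinates $(x,B,t)$. The form $xt-\frac12B\wedge B$ is nondegenerate on a general such subspace, and also on $\{x=t=\omega(B)=0\}$. By Witt's theorem these two subspaces are equivalent under $O(8)$. Composing with a reflection if necessary, they are equivalent under $SO(8)$. So an element of $Spin(8)$ takes a general section containing $Q$ to $Z$.
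\end{proof}

\begin{proof}[Proof of Theorem \ref{t9}]
By \S\ref{sLG} we may assume that the hyperplane is $b_{13}=b_{22}$. This says that $B$ is a Hankel matrix. With $m_{ij}=b_ib_{j+1}-b_jb_{i+1}$ for $0\le i<j\le3$, we have
\[
B=\begin{pmatrix}b_0&b_1&b_2\\ b_1&b_2&b_3\\ b_2&b_3&b_4\end{pmatrix},\qquad
\adj B=\begin{pmatrix}m_{23}&-m_{13}&m_{12}\\ -m_{13}&m_{03}+m_{12}&-m_{02}\\ m_{12}&-m_{02}&m_{01}\end{pmatrix}.
\]
Hence, after a linear change of coordinates, $Y\subset\PP^{11}$ contains all the points $(1:b:m_{ij}(b))$ with $b\in\CC^5$. The $m_{ij}$ are the coordinates of $v_1\wedge v_2$, where
\begin{equation}\label{hankel}
v_1=(b_0,b_1,b_2,b_3),\qquad v_2=(b_1,b_2,b_3,b_4).
\end{equation}
In the coordinates of \S\ref{sG}, let $Z\subset G(2,6)$ be defined by the three linear conditions that $(v_1,v_2)$ have the shape \eqref{hankel}. It contains the quadric $Q=G(2,V)$, and we have just seen that its chart $x=1$ lies in $Y$.

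On $Z\cap\{x=0\}$ we have $v_1\wedge v_2=0$. If $b=0$, the point lies on $Q$. Otherwise $b$ lies on the two-dimensional affine cone over the rational normal quartic, and $v_1,v_2$ span a line $\CC v$. By \eqref{plucker}, $A$ then lies in the three-dimensional space $v\wedge V$. So $Z\cap\{x=0\}$ has dimension four, and Lemma \ref{compare} gives $Y=Z$.

For the converse we may again fix $Q$. A general space of codimension three containing it has equations $Rv_1-R'v_2=xc$. Here $c\in\CC^3$, and $R,R'$ are $3\times4$ matrices all of whose nontrivial combinations have rank three. The automorphism $e_2\mapsto e_2+w$, with $w\in V$, adds $xw$ to $v_1$, so we may assume that $c=0$. By Kronecker's normal form \cite[Chapter XII]{Ga}, such a pair $R,R'$ is equivalent under $GL(3)\times GL(4)$ to the pair $(0\,|\,I_3)$, $(I_3\,|\,0)$. This gives \eqref{hankel}.
\end{proof}

For the last theorem we need a lemma on skew forms in five variables. Let $\dim V=5$. We call a triple $\omega_1,\omega_2,\omega_3\in\bw2V^*$ \emph{regular} if all its nontrivial linear combinations have rank four.

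\begin{lemm}\label{net}
Let $\omega_1,\omega_2,\omega_3$ be a regular triple, and let $N$ be its span.
\begin{enumerate}
\item There is a nonzero symmetric matrix $(c_{ij})$ with $\sum c_{ij}\,\omega_i\wedge\omega_j=0$. It is invertible and unique up to a scalar. In particular the forms $\alpha_i=\sum_jc_{ij}\omega_j$ are another basis of $N$.
\item We have $V^*\wedge N=\bw3V^*$. Dually, a trivector $C\in\bw3V$ is determined by the three vectors $\alpha_i(C)$.
\item For all $v\in V$ and $C\in\bw3V$,
\[
\sum_i\alpha_i(v)\wedge\omega_i=0,\qquad \sum_i\omega_i(\alpha_i(C))=0 .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
For two-forms $\alpha,\beta$ on $V$ we have:
\begin{equation}\label{kernel}
\text{if $\alpha$ has rank four and $\alpha\wedge\beta=0$, then $\ker\alpha\subset\ker\beta$.}
\end{equation}
Indeed, contraction with $k\in\ker\alpha$ gives $\alpha\wedge\beta(k)=0$, and a form of rank four has no linear factor.

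(1) The multiplication map $S^2N\to\bw4V^*$ has a nonzero kernel, because $6>5$. Suppose that the kernel contains a nonzero degenerate tensor. Such a tensor is a product of two nonzero elements $\alpha,\beta\in N$. They are not proportional, since $\alpha\wedge\alpha\ne0$. By \eqref{kernel} they span a pencil of forms on the four-dimensional space $V/\ker\alpha$. The Pfaffian vanishes on some member of this pencil, which contradicts regularity. So all nonzero tensors in the kernel are nondegenerate. Every pencil of symmetric matrices has a degenerate member, so the kernel is one-dimensional. It follows also that the multiplication map is surjective.

(2) The wedge pairing between $\bw3V^*$ and $\bw2V^*$ is perfect. So we must show that a two-form $\beta$ with $N\wedge\beta=0$ is zero. Under an identification $\bw4V^*\cong V$ given by a volume form, the square of a nonzero $\alpha\in N$ spans $\ker\alpha$. By the surjectivity just proved, these kernels span $V$. Hence $\beta=0$ by \eqref{kernel}. The dual statement follows from $(\lambda\wedge\alpha)(C)=\lambda(\alpha(C))$.

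(3) The contractions of $\omega_i\wedge\omega_j$ with $v$ and with $C$ are
\[
\omega_i(v)\wedge\omega_j+\omega_j(v)\wedge\omega_i\qquad\text{and}\qquad\omega_i(\omega_j(C))+\omega_j(\omega_i(C)).
\]
Multiply by $c_{ij}$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t10}]
In the notation of \S\ref{sG2}, let $L$ be given by $\omega_3(A)=0$. We first check that the triple $\omega_1,\omega_2,\omega_3$ is regular. Property (a) covers the combinations not involving $\omega_3$. Any other combination defines the same section $L$. If it were of the form $\mu\wedge\nu$, the quadratic part $\mu(v_1)\nu(v_2)-\nu(v_1)\mu(v_2)$ of the local equation would have rank at most four. At a node it has rank five.

Let $\alpha_1,\alpha_2,\alpha_3$ be as in Lemma \ref{net}. By part (2) of that lemma,
$\psi=\lambda_1\wedge\omega_1+\lambda_2\wedge\omega_2+\lambda\wedge\omega_3$ for some $\lambda_1,\lambda_2,\lambda\in V^*$. We replace $e_i^*$ by $e_i^*+\lambda_i$, which only changes the complement of $P$. Then
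\begin{equation}\label{phi}
\varphi=e_1^*\wedge\omega_1+e_2^*\wedge\omega_2+\lambda\wedge\omega_3 .
\end{equation}
We have $(\lambda\wedge\omega_3)(A)=\omega_3(\lambda(A))+\omega_3(A)\lambda$. So by \eqref{spanG2} the target of the projection is $\PP(E)=\PP^{11}$, where
\[
E=\{(v_1,v_2,A):\ \omega_i(A)=0\text{ for }i=1,2,3,\quad \omega_1(v_1)+\omega_2(v_2)+\omega_3(\lambda(A))=0\}.
\]

On $\CC f\oplus V$ consider the form
\[
\Omega=\alpha_3+\lambda\wedge f^* .
\]
It is symplectic. Otherwise $\lambda=\alpha_3(v)$ for some $v$, and Lemma \ref{net}(3) gives $\lambda\wedge\omega_3\in V^*\wedge\omega_1+V^*\wedge\omega_2$, contrary to (b). Let $Z$ be the section of the corresponding $LG(3,6)$ by $\alpha_1(A)=\alpha_2(A)=0$. By \eqref{spanLG} we have $Z=LG(3,6)\cap\PP(F)$, where
\[
F=\{(A,C):\ \alpha_i(A)=0\text{ for }i=1,2,3,\quad \alpha_3(C)=\lambda(A)\}.
\]

The required isomorphism is
\begin{equation}\label{Phi}
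F\longrightarrow E,\qquad (A,C)\longmapsto(\alpha_1(C),\ \alpha_2(C),\ A).
\end{equation}
This map takes values in $E$ by parts (1) and (3) of Lemma \ref{net}. It is injective by part (2), since $A$ determines $\alpha_3(C)$. It is bijective because $\dim F\ge14-2=\dim E$.

The locus $Q=Z\cap\{A=0\}$ is a three-dimensional quadric. Any other point of $Z$ has the form $(f+w)\wedge a\wedge b$ with $w,a,b\in V$, so that $A=a\wedge b$ and $C=w\wedge a\wedge b$. Since $\alpha_i(a,b)=0$, we get
\[
\alpha_i(C)=\alpha_i(w,a)\,b+\alpha_i(b,w)\,a\in\langle a,b\rangle .
\]
By Observation \ref{lift}, the image of this point in $\PP(E)$ lifts to $G(2,7)$. The linear equations of $L$ do not involve $x$, so the lift lies on $L$. Thus $Z\setminus Y\subset Q$, and $Y=Z$ by Lemma \ref{compare}.

We turn to the converse. Let $\mathcal U\subset(\bw2V^*)^3\times V^*$ be the set of $(\omega_1,\omega_2,\omega_3,\lambda)$ for which the form \eqref{phi} is generic and the section $\omega_3(A)=0$ of its variety $G_2$ is one-nodal. This set is nonempty, since one-nodal sections exist and all of them can be so written. It is also open. Indeed, the section is always singular at $p$, so it is one-nodal exactly when its singular scheme is finite of length at most one.

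In the basis $(\alpha_i)$, the relation of Lemma \ref{net}(1) has matrix $(c_{ij})^{-1}$. Hence $(\omega_i)\mapsto(\alpha_i)$ is an involution of the variety of regular triples taken up to a common scalar. The scalar in $(c_{ij})$ can be chosen freely. So the quadruples $(\alpha_1,\alpha_2,\alpha_3,\lambda)$ obtained from $\mathcal U$ form a nonempty open subset of $(\bw2V^*)^3\times V^*$.

Fix a pair $(\alpha_3,\lambda)$ that occurs in this subset. This fixes $LG(3,6)$ and the quadric $Q$. For general $\alpha_1,\alpha_2$, the section $\alpha_1(A)=\alpha_2(A)=0$ is then the projection of a one-nodal hyperplane section of $G_2$. By \S\ref{sLG} this is the general section of codimension two containing $Q$, and Lemma \ref{quadrics} completes the proof.
\end{proof}

\begin{rem}
The bases $(\omega_i)$ and $(\alpha_i)$ of $N$ cut out the same quintic del Pezzo threefold in $G(2,V)$. A general point of $L$ is a plane in $P\oplus V$, and its image in $V$ is a point of this threefold. The map \eqref{Phi} matches that plane with a Lagrangian subspace of $\CC f\oplus V$ whose intersection with $V$ is the same point of the threefold.
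\end{rem}

\begin{thebibliography}{99}

\bibitem{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem{FH} W.~Fulton, J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{Ga} F.~R.~Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, 1959.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{IR} A.~Iliev, K.~Ranestad, \emph{Geometry of the Lagrangian Grassmannian $LG(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. 53 (2005), 383--417.

\bibitem{IKTT} T.~Ito, A.~Kanemitsu, T.~Takamatsu, Y.~Tanaka, \emph{Quintic del Pezzo threefolds in positive and mixed characteristic}, arXiv:2506.15086.

\bibitem{K} M.~Kapustka, \emph{Projections of Mukai varieties}, Math. Scand. 123 (2018), 191--219; arXiv:1005.5557.

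\bibitem{KP1} A.~Kuznetsov, Yu.~Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, arXiv:2003.10761.

\bibitem{KP2} A.~Kuznetsov, Yu.~Prokhorov, \emph{One-nodal Fano threefolds with Picard number one}, arXiv:2312.13782.

\bibitem{Muk1} S.~Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le10$}, in: Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, 1988, 357--377.

\bibitem{Muk2} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995), 1627--1644.

\bibitem{SK} M.~Sato, T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

\end{thebibliography}

\end{document}
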